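# Two-Sided Bounds for the Gaussian Approximation of Stable Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For inference, an α-stable random variable is often replaced by the terms of its Poisson series that arrive before time $c$, plus a Gaussian standing in for the remainder. We determine the Kolmogorov error of this approximation up to absolute constants, for every $\alpha\in(0,2)$, every $c>0$ and every weight distribution of finite variance. For centred Gaussian weights, where Riabiz, Ardeshiri, Kontoyiannis and Godsill obtained a bound of order $1/c$, the answer has a closed form that also holds in total variation. The error is of order $e^{-c}$ below an explicit threshold and decays like $c^{1-4/\alpha}$ above it. With constants depending on α, we determine both distances for an arbitrary Gaussian and arbitrary admissible weights. For centred Gaussian weights we also prove that the Gaussian term strictly improves on plain truncation for all α and $c$, a question left open in that work. Finally, we find how fast $c$ must grow with the sample size for the exact and approximate noise models to be indistinguishable.

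## I. Introduction

Impulsive noise in regression and state-space models is commonly described by an α-stable law. Since such laws rarely have explicit densities, inference is usually based on latent variables. One convenient choice is the Poisson series representation (PSR), which writes a stable random variable $X$, up to centring, as $\sum_j W_j\Gamma_j^{-1/\alpha}$. Here the $\Gamma_j$ are Poisson arrival times and the $W_j$ are i.i.d. weights.

Riabiz, Ardeshiri, Kontoyiannis and Godsill [1] keep the sum $X_{(0,c)}$ of the terms with $\Gamma_j\le c$, and replace the residual by a Gaussian with the same mean and variance. When the weights are Gaussian, the resulting variable $\hat X$ is conditionally Gaussian, so standard samplers apply. Their cost grows linearly in $c$. To choose $c$, one needs to know how far $\hat X$ is from $X$.

### A. Earlier work

For centred Gaussian weights, $\alpha\ne1$ and $c>1$, Theorem 5 of [1] bounds the Kolmogorov distance between $X$ and $\hat X$. For a fixed choice of its interpolation points, that bound decays like $1/c$. Proposition 7 of [1] compares two upper bounds, one for $\hat X$ and one for $X_{(0,c)}$. The comparison of the distances themselves is left open.

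Optimal rates for the series cut after a fixed number of terms are due to Ledoux and Paulauskas [3] and to Bentkus, Götze, Juozulynas and Paulauskas [4], [5]. The Gaussian replacement of small jumps was developed by Asmussen and Rosiński [6]. The distance of the residual itself from a Gaussian, or from a cumulant-matched law, is bounded in [7]–[9]. In particular, [8] gives total variation bounds for samples of increments, with lower bounds showing when a sample is detectably non-Gaussian.

Upper bounds for the complete approximation appear in [10] for Lévy processes, in [11] for jump equations, and in [12] for Lévy-type processes. The principle there is that smoothness of the exact law converts a moment of the discarded jumps into an error bound. We therefore claim no novelty for the exponents $1-3/\alpha$ and $1-4/\alpha$ as upper bounds under moment assumptions. Our subject is the exact size of the error.

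The model for such a result is the description of the error in the central limit theorem by truncated third and fourth moments, due to Hall [13] and Hall and Barbour [14]. Our error functionals are patterned on theirs.

### B. Main contributions and paper organisation

Sections II and III set up the approximation and give a general lower bound. The main results are in Section IV.

- Theorem 1 determines the Kolmogorov distance between $X$ and $\hat X$ up to absolute constants, for all α, all $c$ and all weights of finite variance. It determines the total variation distance within a further factor $1/\alpha$.
- Theorem 3 evaluates both distances in closed form, up to absolute constants, in the setting of [1].
- Theorem 4 removes the variance assumption and allows any Gaussian, with constants depending only on α.
- Theorem 6 settles the comparison with plain truncation.

Section V gives exact asymptotic constants and their consequences for regression. The longer proofs are in the appendices. We treat scalar variables only, and we do not compute the absolute constants.

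### C. Notation

We write $\Delta(S,T)=\sup_x|F_S(x)-F_T(x)|$ for the Kolmogorov distance, $d_{TV}(S,T)=\sup_B|\mathbb P(S\in B)-\mathbb P(T\in B)|$ for the total variation distance, and $\phi_S$ for the characteristic function (CF) of $S$.

The letter $C$ denotes an absolute constant that may change from line to line. The letter $K$ denotes a constant depending only on α, except in Section V and Appendix G, where it may also depend on the weight distribution. The relation $f\asymp g$ means $g/C\le f\le Cg$, and $f\asymp_\alpha g$ means $g/K\le f\le Kg$.

## II. The Poisson Series and Its Truncation

Fix $\alpha\in(0,2)$ and $c>0$. Let $\{\Gamma_j\}$ be the arrival times of a unit rate Poisson process. Independently, let $\{W_j\}$ be i.i.d. copies of $W$, where $0<\mathbb E|W|^\alpha<\infty$. The nonzero points $W_j\Gamma_j^{-1/\alpha}$, and those among them with $\Gamma_j>c$, form Poisson processes with respective intensities

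$$\nu(dx)=\frac{\alpha\,\mathbb E[|W|^\alpha;\,W/x>0]}{|x|^{1+\alpha}}\,dx,\qquad \rho(dx)=\frac{\alpha\,\mathbb E[|W|^\alpha;\,W/x>c^{1/\alpha}]}{|x|^{1+\alpha}}\,dx .$$

Equivalently,

$$\int g\,d\rho=\alpha c\int_0^1\mathbb E\,g(tc^{-1/\alpha}W)\,t^{-1-\alpha}dt. \tag{1}$$

The centred series has the law of $X\sim\mathcal S_\alpha(\sigma,\beta,0)$, whose Lévy measure is ν [2, Theorem 1.4.5]. Here

$$\sigma^\alpha=\frac{\mathbb E|W|^\alpha}{C_\alpha},\qquad \beta=\frac{\mathbb E[|W|^\alpha\operatorname{sgn}W]}{\mathbb E|W|^\alpha},\qquad C_\alpha=\frac{1-\alpha}{\Gamma(2-\alpha)\cos(\pi\alpha/2)},$$

and $C_1=2/\pi$. Put $\theta(s)=(\sigma|s|)^\alpha$. For $s>0$ we have $\phi_X(s)=e^{\xi(s)}$, where

$$\xi(s)=\begin{cases}-\theta(s)\,(1-i\beta\tan\frac{\pi\alpha}2),&\alpha\ne1,\\[2pt] -\theta(s)\,(1+i\beta\frac2\pi\log s),&\alpha=1.\end{cases}$$

Let $X_{(0,c)}=\sum_{\Gamma_j\le c}W_j\Gamma_j^{-1/\alpha}$. Then $X\overset{\mathcal D}=X_{(0,c)}+R$, where the residual $R$ is independent of $X_{(0,c)}$ and infinitely divisible, with Lévy measure ρ and no Gaussian part. We study

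$$Y=X_{(0,c)}+G,\qquad G\sim\mathcal N(m,v)\text{ independent of }X_{(0,c)},\quad v\ge0 .$$

When $\mathbb EW^2<\infty$, the choice $m=\mathbb ER$, $v=\operatorname{Var}R$ gives the approximation of [1], which we denote by $\hat X$.

## III. Characteristic Functions

Let $\psi=\log\phi_R-\log\phi_G$, with the continuous logarithms that vanish at 0. Then

$$D:=\phi_X-\phi_Y=\phi_X\,(1-e^{-\psi}).$$

For $s>0$, define a truncated mean $m_s$ and variance $v_s$ by

$$\log\phi_R(t)=itm_s+\int\big(e^{itx}-1-itx\mathbf 1_{|sx|\le1}\big)\rho(dx),\qquad v_s=\int_{|sx|\le1}x^2\rho(dx).$$

The discrepancy between $R$ and $G$ at frequency $s$ is measured by $\Lambda(s)=|a_1|+|a_2|+|a_3|+a_4$, where

$$a_1=s(m_s-m),\quad a_2=s^2(v_s-v),\quad a_3=\int_{|sx|\le1}(sx)^3\rho(dx),\quad a_4=\int\min\{1,(sx)^4\}\rho(dx).$$

Indeed, Taylor's formula gives

$$\big|\psi(ts)-ia_1t+\tfrac12a_2t^2+\tfrac i6a_3t^3\big|\le2\max\{1,t^4\}\,a_4 . \tag{2}$$

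Call η a *test function* if it is real, $C^1$, supported in $[1/4,1]$, and $|\eta'|\le1$. Set

$$\|f\|_s=\sup_\eta\Big|\int f(ts)\eta(t)\,dt\Big|,\qquad \Psi(s)=\sup_{0\le t\le s}|\psi(t)| .$$

**Lemma 1.** *For $s>0$ and $T\ge1$, we have $\|\psi\|_s\asymp\Psi(s)\asymp\Lambda(s)$ and $\Psi(Ts)\le CT^4\Psi(s)$.*

**Lemma 2.** *For all α, $W$, $c$, $m$, $v$ and all $s>0$,*

$$\Delta(X,Y)\ge C^{-1}e^{-\theta(s)}\min\{1,\Lambda(s)\}.$$

Both lemmas are proved in Appendix A.

For $Y=\hat X$ we have $a_1=-\int_{|sx|>1}sx\,\rho(dx)$ and $a_2=-\int_{|sx|>1}(sx)^2\rho(dx)$. Hence $L\le\Lambda\le3L$, where

$$L(s)=L_2(s)+\Big|\int_{|sx|\le1}(sx)^3\rho(dx)\Big|,\qquad L_2(s)=\int\min\{(sx)^2,(sx)^4\}\rho(dx).$$

In this case

$$\psi(s)=\int\big(e^{isx}-1-isx+\tfrac12s^2x^2\big)\rho(dx),\qquad \operatorname{Re}\psi\asymp L_2\ge0. \tag{3}$$

## IV. Bounds on α-Stable Distribution Approximations

### A. The moment-matched Gaussian

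For $Y=\hat X$, define

$$M=\sup_{s>0}\,e^{-(\sigma s)^\alpha}\min\{1,L(s)\},\qquad A=\sup_{r>0}\Big|\int_0^r\operatorname{Im}D(s)\,\frac{ds}s\Big| .$$

The second quantity accounts for asymmetry. It vanishes when $W$ is symmetric.

**Theorem 1.** *For every $\alpha\in(0,2)$, every $c>0$ and every $W$ with $0<\mathbb EW^2<\infty$,*

$$\Delta(X,\hat X)\asymp M+A,$$

*and*

$$C^{-1}M\le\Delta(X,\hat X)\le d_{TV}(X,\hat X)\le CM/\alpha .$$

*In particular, $\Delta(X,\hat X)\asymp M$ for all symmetric $W$.*

The proof is in Appendix B. By Lemma 1, $M$ is comparable to $\min\{1,L(1/\sigma)\}$ uniformly over $\alpha\in[\alpha_0,2)$, for any $\alpha_0>0$. So on such a range, both distances are comparable to this single quantity.

The next result, proved in Appendix C, shows that neither the term $A$ nor the factor $1/\alpha$ can be removed.

**Proposition 2.** *For every $\alpha\le1/20$ there are a bounded $W$ and a $c>0$ such that $\Delta(X,\hat X)\ge M/(C\alpha)$.*

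### B. Centred Gaussian weights

In the setting of [1], the supremum defining $M$ can be evaluated, and nothing is lost in total variation. Let

$$c_\alpha=\frac{4}{\alpha\,\Gamma(1-\alpha/2)} .$$

**Theorem 3.** *Let $W\sim\mathcal N(0,\sigma_W^2)$. For every $\alpha\in(0,2)$ and every $c\ge1$,*

$$\Delta(X,\hat X)\asymp d_{TV}(X,\hat X)\asymp\begin{cases}e^{-c},&c\le c_\alpha,\\[4pt] \alpha c\,\Big(\dfrac{c_\alpha}{ec}\Big)^{4/\alpha},&c\ge c_\alpha .\end{cases}$$

The proof is in Appendix D. The exponent $1-4/\alpha$ is below $-1$ for every α. In the first regime, the error is comparable to the probability that no term of the series is kept. That regime extends to $c\approx18.7$ when $\alpha=0.2$, and it is empty when $\alpha\ge1.4$.

### C. Arbitrary weights and arbitrary Gaussians

**Theorem 4.** *Assume only that $0<\mathbb E|W|^\alpha<\infty$. For every $\alpha\in(0,2)$, $c>0$, $m\in\mathbb R$ and $v\ge0$,*

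$$\Delta(X,Y)\asymp_\alpha d_{TV}(X,Y)\asymp_\alpha\min\{1,\Lambda(1/\sigma)\}.$$

The proof is in Appendix E. The theorem includes plain truncation, $m=v=0$. It also shows that the choice $m=m_{1/\sigma}$, $v=v_{1/\sigma}$ is optimal up to a constant, since it makes $a_1=a_2=0$.

**Corollary 5.** *Let $\tilde W=W/(\sigma c^{1/\alpha})$. In either distance, the smallest error over all $(m,v)$ is*

$$\asymp_\alpha\ \min\Big\{1,\ c\,\mathbb E\min\{|\tilde W|^\alpha,\tilde W^4\}+c\,\big|\mathbb E[\tilde W^3;|\tilde W|\le1]\big|\Big\}.$$

*If $\mathbb EW^2<\infty$, the error of $\hat X$ is given by the same expression with $|\tilde W|^\alpha$ replaced by $\tilde W^2$.*

*As $c\to\infty$, no choice of Gaussian has error $o(c^{1-4/\alpha})$. The order $c^{1-4/\alpha}$ is attainable if and only if $\mathbb EW^4<\infty$ and $\mathbb EW^3=0$, and then $\hat X$ attains it.*

*Proof.* At $s=1/\sigma$, formula (1) gives $a_4\asymp_\alpha c\,\mathbb E\min\{|\tilde W|^\alpha,\tilde W^4\}$ and $L_2\asymp_\alpha c\,\mathbb E\min\{\tilde W^2,\tilde W^4\}$. It also gives

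$$a_3=\frac{\alpha c}{3-\alpha}\Big(\mathbb E[\tilde W^3;|\tilde W|\le1]+\mathbb E[|\tilde W|^\alpha\operatorname{sgn}\tilde W;|\tilde W|>1]\Big),$$

whose second term is at most $Ka_4$ in absolute value. Theorem 4 now gives both formulas.

The two terms in the first formula are at least $\sigma^{-k}c^{1-k/\alpha}\,|\mathbb E[W^k;|W|\le\sigma c^{1/\alpha}]|$, for $k=4$ and $k=3$ respectively. This gives the lower bound and the necessity of the moment conditions. For sufficiency, $\mathbb EW^3=0$ implies $|\mathbb E[\tilde W^3;|\tilde W|\le1]|\le\mathbb E\tilde W^4$. ∎

### D. Comparison with plain truncation

The preceding results show that $\hat X$ improves on $X_{(0,c)}$ for large $c$. In the setting of [1], it does so for every $c$.

**Theorem 6.** *Let $W\sim\mathcal N(0,\sigma_W^2)$. For every $\alpha\in(0,2)$ and every $c>0$,*

$$\Delta(X,\hat X)<\Delta(X,X_{(0,c)}).$$

The proof, in Appendix F, compares the distribution functions directly.

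## V. Inference for Regression Models

In this section we assume one of the following:

- $k=3$, with $\mathbb E|W|^3<\infty$ and $\mathbb EW^3\ne0$;
- $k=4$, with $\mathbb EW^4<\infty$ and $\mathbb EW^3=0$.

This covers all Gaussian weights. Let $p$ and $\hat p$ be the densities of $X$ and $\hat X$, and put

$$\kappa=\frac{\alpha}{k-\alpha}\,\frac{\mathbb EW^k}{k!}\,c^{1-k/\alpha}.$$

**Theorem 7.** *Fix α and the law of $W$. As $c\to\infty$,*

$$\Delta(X,\hat X)\sim|\kappa|\,\|p^{(k-1)}\|_\infty,\qquad d_{TV}(X,\hat X)\sim\tfrac12|\kappa|\,\|p^{(k)}\|_1 .$$

*If $|\beta|<1$, then also*

$$\int\frac{(\hat p-p)^2}{p}\sim\kappa^2\int\frac{(p^{(k)})^2}{p}<\infty .$$

The proof is in Appendix G.

Consider the model $\mathbf x=\mathbf G\boldsymbol\lambda+\mathbf u$ with $n$ observations. Let $\delta_n$ be the total variation distance between the laws of $\mathbf u$ when its entries are i.i.d. copies of $X$ and of $\hat X$, respectively.

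**Corollary 8.** *Let $|\beta|<1$ and $c=c_n\to\infty$. Then*

$$\delta_n\to0\quad\text{if and only if}\quad c_n/n^{\alpha/(2k-2\alpha)}\to\infty .$$

*For large $c$ and any prior on $\boldsymbol\lambda$, the total variation distance between the exact and approximate posteriors, averaged over data from the exact model, is at most $2\delta_n\le K\sqrt n\,c^{1-k/\alpha}$.*

*Proof.* Let $h^2=1-\int\sqrt{p\hat p}$. Since $d_{TV}^2/2\le h^2\le\int(\hat p-p)^2/p$, Theorem 7 gives $\kappa^2/K\le h^2\le K\kappa^2$ for large $c$. With $h_n^2=1-(1-h^2)^n$, we have $h_n^2\le\delta_n\le\sqrt2\,h_n$. Hence $\delta_n\to0$ exactly when $n\kappa^2\to0$, and $\delta_n\le K\sqrt n\,|\kappa|$.

The joint laws of $(\boldsymbol\lambda,\mathbf x)$ are at distance $\delta_n$, so their $\mathbf x$-marginals are at distance at most $\delta_n$. The posterior bound follows from the triangle inequality. ∎

For symmetric Cauchy noise with centred Gaussian weights, for example, the threshold for $c$ is $n^{1/6}$.

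## Appendix A: Proofs of Lemmas 1 and 2

We record three elementary facts. First, by convexity,

$$\theta(Ts)-\theta(s)\ge\alpha\theta(s)\log T\qquad(s,T>0). \tag{4}$$

Second, $|(1-\alpha)\tan(\pi\alpha/2)|\le1$, so $|s^2\operatorname{Im}\xi''(s)|\le\alpha\theta(s)$. This bound also holds for $\alpha=1$. With $b=s\operatorname{Im}\xi'(s)$, it follows that

$$\Big|\frac{d}{dt}\big(\xi(ts)-ibt\big)\Big|\le7\alpha\theta(s)\qquad(1/4\le t\le1). \tag{5}$$

Third, let $f$ be $C^1$ and supported in $[1/4,1]$. The Cauchy–Schwarz inequality and Plancherel's theorem give the classical estimate

$$\int\Big|\int e^{ity}f(t)\,dt\Big|\,dy\le C\sup_t\big|(e^{ibt}f(t))'\big|\qquad\text{for any real }b. \tag{6}$$

*Proof of Lemma 1.* Clearly $\|\psi\|_s\le\Psi(s)$, and (2) gives $\Psi(Ts)\le CT^4\Lambda(s)$ for $T\ge1$. It remains to prove $\Lambda(s)\le C\|\psi\|_s$.

The Gaussian term cancels in the identity

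$$\operatorname{Re}\big[\psi(2t)-4\psi(t)\big]=2\int(1-\cos tx)^2\rho(dx).$$

Fix a nonzero test function $\eta_0\ge0$ supported in $[1/4,1/2]$. The function $y\mapsto\int(1-\cos ty)^2\eta_0(t)\,dt$ is continuous and positive for $y\neq0$. It is of order $y^4$ at zero and has a positive limit at infinity. So it is at least $\min\{1,y^4\}/C$, and

$$a_4\le C\operatorname{Re}\int\psi(ts)\big[\tfrac12\eta_0(t/2)-4\eta_0(t)\big]dt\le C\|\psi\|_s .$$

Next fix multiples $\eta_1,\eta_2,\eta_3$ of test functions such that $\int t^j\eta_l(t)\,dt=\mathbf 1_{j=l}$ for $j,l\in\{1,2,3\}$. Integrating the expansion (2) against $\eta_l$ gives $|a_l|\le C(\|\psi\|_s+a_4)$. ∎

*Proof of Lemma 2.* By Lemma 1 we may replace Λ by Ψ. Let $s_7$ be defined by $\alpha\theta(s_7)=7$. By (4) and Lemma 1, for $T\ge1$,

$$e^{-\theta(Ts_7)}\min\{1,\Psi(Ts_7)\}\le CT^{-3}\,e^{-\theta(s_7)}\min\{1,\Psi(s_7)\}. \tag{7}$$

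So we may assume $s\le s_7$.

Choose an absolute $\epsilon\in(0,1)$ such that $\|\psi\|_s\ge2\epsilon\Psi(s)$ always holds. The function Ψ is continuous and nondecreasing, with $\Psi(0)=0$. If $\Psi(s)>\epsilon$, decrease $s$ until $\Psi(s)=\epsilon$. This increases $e^{-\theta(s)}$ and costs at most a factor $1/\epsilon$. So we may also assume $\Psi(s)\le\epsilon$.

Now $|1-e^{-\psi}-\psi|\le\Psi(s)^2$ on $[0,s]$, and hence

$$\|1-e^{-\psi}\|_s\ge\epsilon\,\Psi(s). \tag{8}$$

For a test function η, let $H(y)=\int e^{ity}\eta(t)e^{-\xi(ts)}dt$. Then

$$\Big|\int(1-e^{-\psi(ts)})\eta(t)\,dt\Big|=\big|\mathbb EH(sX)-\mathbb EH(sY)\big|\le\Delta(X,Y)\,\|H'\|_1 .$$

Apply (6) to $f(t)=t\eta(t)e^{-\xi(ts)}$. By (5) and $\alpha\theta(s)\le7$, we get $\|H'\|_1\le Ce^{\theta(s)}$. Together with (8), this proves the lemma. ∎

## Appendix B: Proof of Theorem 1

Throughout, $Y=\hat X$. Put

$$\varepsilon(s)=e^{-\theta(s)}\min\{1,L(s)\},\qquad B(s)=(1+\alpha\theta(s))\,\varepsilon(s),$$

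so that $M=\sup\varepsilon$.

**Lemma 3.**

*(i) $|D|\le C\varepsilon$ and $|\phi_Xe^{-\psi}\,s\psi'|\le CB$.*

*(ii) $B(Ts)\le CB(s)$ for $1\le T\le8$, and $B\le CM$ everywhere.*

*(iii) If $M<1/e$, then $\int_0^\infty B(s)\,ds/s\le CM/\alpha$.*

*Proof.* (i) Since $\operatorname{Re}\psi\ge0$, we have $|1-e^{-\psi}|\le\min\{2,|\psi|\}$, and $|\psi|\le CL$ by Lemma 1. This gives the first bound.

By (3), $s\psi'(s)=\int isx\,(e^{isx}-1-isx)\rho(dx)$. The integrand is $-\frac i2(sx)^3+O((sx)^4)$ for $|sx|\le1$, and is $O((sx)^2)$ otherwise. Hence $|s\psi'|\le CL$. Also

$$|a_3|\le\int_{|sx|\le1}(sx)^2\nu(dx)=\frac{\alpha C_\alpha}{2-\alpha}\,\theta(s)\le2\alpha\theta(s).$$

Therefore $L|e^{-\psi}|$ is at most $L$, and is also at most $(L_2+2\alpha\theta)e^{-L_2/C}\le C(1+\alpha\theta)$. This gives the second bound.

(ii) The first claim follows from Lemma 1, since $L\asymp\Psi$. For $s\le s_7$ we have $B(s)\le8M$. For $T\ge1$, (7) gives

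$$B(Ts_7)\le CT^{\alpha-3}M\le CM/T. \tag{9}$$

(iii) Let $\alpha\theta(s_1)=1$ and $s_0=\inf\{s:L(s)\ge1\}$. Then $e^{-\theta(s_0)}\le M<1/e$, so $\theta(s_0)>1$. We split the integral into four ranges.

*The range $s<\min\{s_0,s_1\}$.* For $T\ge1$ we have $L_2(s/T)\le T^{-2}L_2(s)$. Splitting the cubic term at $|sx|=1$ gives $|a_3(s/T)|\le T^{-3}|a_3(s)|+T^{-2}L_2(s)$. Hence $L(s/T)\le2T^{-2}L(s)$.

In this range $L(s)<1$, and $\theta(s)-\theta(s/T)\le\log T$ by (4). So $\varepsilon(s/T)\le2\varepsilon(s)/T\le2M/T$, and the range contributes at most $4M$.

*The range $s_0\le s\le s_1$, if nonempty.* Here $B\le2e^{-\theta}$ and $ds/s=d\theta/(\alpha\theta)\le d\theta/\alpha$. The contribution is at most $2e^{-\theta(s_0)}/\alpha\le2M/\alpha$.

*The range $s_1\le s\le s_7$.* This has logarithmic length $(\log7)/\alpha$, and $B\le8M$ on it.

*The range $s\ge s_7$.* This contributes at most $CM$, by (9). ∎

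The lower bound $\Delta(X,\hat X)\ge M/C$ is Lemma 2. The rest of the proof has two steps.

*Step I: total variation.* We may assume $M<1/e$, as the bound is otherwise trivial. Since $|\phi_{\hat X}|\le|\phi_X|$, both densities exist, and

$$p(x)-\hat p(x)=\frac1\pi\operatorname{Re}\int_0^\infty e^{-iux}D(u)\,du .$$

Fix a smooth $\zeta\ge0$ supported in $[1/4,1]$ with $\sum_{j\in\mathbb Z}\zeta(2^{-j}u)=1$ for $u>0$. Let $s=2^j$, and let $b$ be as in (5). Then

$$\frac d{dt}\big(e^{-ibt}D(ts)\big)=e^{-ibt}\Big[(s\xi'(ts)-ib)\,D(ts)+s\,(\phi_Xe^{-\psi}\psi')(ts)\Big].$$

For $t\in[1/4,1]$, this is at most $CB(ts)$ in absolute value, by (5) and Lemma 3(i). By (6) and Lemma 3(ii),

$$\int\Big|\int e^{-iux}D(u)\zeta(u/s)\,du\Big|\,dx\le C\sup_{1/4\le t\le1}B(ts)\le C\int_{s/8}^{s/4}B(u)\frac{du}u .$$

Summing over $j$ and using Lemma 3(iii) gives $d_{TV}(X,\hat X)\le CM/\alpha$.

*Step II: Kolmogorov distance.* Let $\operatorname{Si}(x)=\int_0^x t^{-1}\sin t\,dt$. Then

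$$\int_0^r\operatorname{Im}D(s)\,\frac{ds}s=\mathbb E\operatorname{Si}(rX)-\mathbb E\operatorname{Si}(r\hat X).$$

Since $|\operatorname{Si}|<2$, we get $A\le4d_{TV}(X,\hat X)$. For $\alpha\ge1/2$, Step I and Lemma 2 therefore give $\Delta(X,\hat X)\asymp M\asymp M+A$.

For $\alpha<1/2$ we have $|s\xi'(s)|\le\sqrt2\,\alpha\theta(s)$. Lemma 3 then gives $|D|+|sD'|\le CM$ on $(0,\infty)$. By Fourier inversion,

$$\pi\big(F_X(x)-F_{\hat X}(x)\big)=-\int_0^\infty\operatorname{Im}\big(e^{-isx}D(s)\big)\frac{ds}s .$$

Let $x\ne0$ and $r=1/|x|$. On $(0,r)$, replacing $e^{-isx}$ by 1 changes the integral by at most $\sup|D|$. On $(r,\infty)$, integration by parts bounds the integral by

$$|D(r)|+r\int_r^\infty\frac{|sD'(s)|+|D(s)|}{s^2}\,ds\le CM .$$

Thus $|\pi\Delta(X,\hat X)-A|\le CM$. Since also $M\le C\Delta(X,\hat X)$, we obtain $\Delta(X,\hat X)\asymp M+A$. ∎

## Appendix C: Proof of Proposition 2

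Let $\mathcal R$ be the set of powers of two $r$ satisfying $2.2\le\alpha r^\alpha\le2.8$. It has at least $1/(4\alpha)$ elements. We keep α fixed, let $\delta\to0$, and take $c=1/\delta$.

For each $r\in\mathcal R$, let $W$ equal $c^{1/\alpha}/r$ with probability $\delta e^{r^\alpha}/(\alpha c)$. These atoms contribute $O(\delta)$ to $\mathbb E|W|^\alpha$. Split the remaining probability equally between a positive and a negative value, chosen so that $\sigma=1$ and $\beta=0$. These two values stay bounded as $\delta\to0$. They therefore contribute $O(c^{1-3/\alpha})=o(\delta)$ to $\int|x|^3\rho(dx)$.

By (1),

$$L(s)\le2\int\min\{(sx)^2,|sx|^3\}\rho(dx)\le2\delta\sum_{r\in\mathcal R}e^{r^\alpha}\min\{(s/r)^2,(s/r)^3\}+o(\delta)s^3 .$$

By (4), $e^{r^\alpha-s^\alpha}\le(s/r)^{-\alpha r^\alpha}$. So, for small δ,

$$M\le2\delta\sup_s\sum_{r\in\mathcal R}\min\{s/r,r/s\}^{1/5}+o(\delta)\le C\delta .$$

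On the other hand, $|D(s)|/\delta$ is dominated by a multiple of $s^3e^{-s^\alpha}$, and

$$-\frac{\operatorname{Im}D(s)}\delta\longrightarrow e^{-s^\alpha}\sum_{r\in\mathcal R}e^{r^\alpha}\int_0^1\Big(\frac{st}r-\sin\frac{st}r\Big)t^{-1-\alpha}dt .$$

All terms are positive. For $s\in[r,2r]$ we have $s^\alpha-r^\alpha\le2.8$, so the $r$-th term is at least $1/C$ there. Hence $A\ge\delta/(C\alpha)$ for small δ, and Theorem 1 completes the proof. ∎

## Appendix D: Proof of Theorem 3

Put $a=\alpha/2$, $u=\sigma_W^2s^2c^{-2/\alpha}/2$ and $w(x)=e^{-x}-1+x$. By (1),

$$\theta=c\,\Gamma(1-a)\,u^a=\frac2a\frac{c}{c_\alpha}u^a,\qquad \psi=ca\int_0^1w(ut)\,t^{-1-a}dt .$$

The function $w(x)/x^2$ decreases and $w(x)/x$ increases. It follows that $\psi\le cau^2/2$ always, and that $\psi\ge cau^2/6$ for $u\le1$. Note also that $\Gamma(1-a)\ge1$, so $ac_\alpha\le2$. Since $\psi\asymp L$ by symmetry,

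$$M\asymp\sup_u\, e^{-\theta}\min\{1,\psi\}.$$

*Step I: $c\ge c_\alpha$.* The function $cau^2e^{-\theta}$ is largest at $u_*=(c_\alpha/c)^{1/a}\le1$, where $\theta=2/a$. Moreover, $cau_*^2\le ac_\alpha\le2$, so $\psi\le1$ at $u_*$. Hence

$$M\asymp cau_*^2e^{-2/a}\asymp\alpha c\,\big(c_\alpha/(ec)\big)^{4/\alpha}.$$

*Step II: $1\le c\le c_\alpha$.* For $u\ge1$ we have $\theta\ge c$. On $[0,1]$, the function $u^2e^{-\theta}$ increases and $\psi\le u^2$. Hence $M\le Ce^{-c}$.

For the lower bound, note that $c_\alpha\ge1$ forces $a\le0.7$. Take $u=2/(ca)\ge1$. Then

$$\psi\ge\frac{ca}2\,w(u/2)\ge w(1/2)>0.1 .$$

Using $\Gamma(1-a)\le1+Ca$ and $u^a-1\le au^a\log u$, we also get

$$\theta-c\le cau^a(C+\log u)=2u^{a-1}(C+\log u)\le C .$$

So $M\asymp e^{-c}$.

*Step III: total variation.* By Theorem 1, it remains to prove $d_{TV}(X,\hat X)\le CM$. We may assume $M<1/e$. We use Pólya's representation

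$$D(s)=\int_0^\infty(1-|s|/t)_+\,tD''(t)\,dt .$$

Each function $(1-|s|/t)_+$ is a CF. So, with $f(y)=D(e^y)$,

$$2d_{TV}(X,\hat X)\le\int_0^\infty t|D''(t)|\,dt\le\int|f'|+\int|f''| .$$

We claim that $f$ is log-concave. We use the fact that if $g$ is log-concave and integrable at $-\infty$, then $z\mapsto\int_{-\infty}^zg$ is log-concave [15].

Starting from $e^{z-e^z}$, this fact shows in turn that the following are log-concave in $z$:

$$1-e^{-e^z},\qquad w(e^z),\qquad \int_0^{e^z}w(x)x^{-1-a}dx .$$

Since $\psi=cau^a\int_0^uw(x)x^{-1-a}dx$, the function $\log\psi$ is concave in $y=\log s$. Composing it with the increasing concave function $\log(1-e^{-e^z})$ shows that $\log(1-e^{-\psi})$ is concave in $y$. Since $-\theta$ is concave in $y$, the claim follows.

Write $f=e^\ell$. Then $\ell'=q-\alpha\theta$, where $q=s\psi'/(e^\psi-1)$. We have $0\le q\le4$, because ψ increases and $\psi/s^4$ decreases. Unimodality gives $\int|f'|=2\sup f\le CM$.

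Since $\ell''\le0$, we have $|f''|\le2f\ell'^2-f''$. Integrating by parts and using Lemma 3,

$$\tfrac12\int|f''|\le\int f'\ell'=\int f'q+\alpha^2\int f\theta\le4\int|f'|+C\alpha\int_0^\infty B(s)\frac{ds}s\le CM .\qquad∎$$

## Appendix E: Proof of Theorem 4

The lower bound is Lemma 2 at $s=1/\sigma$. For the upper bound, we combine a standard interpolation between $R$ and $G$ with the extraction of a smooth component from $X_{(0,c)}$.

Rescale so that $\sigma=1$, and write $\Lambda=\Lambda(1)$. Reflect, if necessary, so that $\mathbb E[|W|^\alpha;W>0]\ge C_\alpha/2$.

*Step I: a smoothing estimate.* For a smooth, compactly supported $g$, let

$$\mathcal Ag(x)=-a_1g'(x)+\frac{a_2}2g''(x)-\frac{a_3}6g'''(x)+\int\Big[g(x-y)-g(x)-\mathbf 1_{|y|\le1}\sum_{l=1}^3\frac{(-y)^l}{l!}g^{(l)}(x)\Big]\rho(dy).$$

The Fourier transform of $\mathcal Ag$ is ψ times that of $g$. Also,

$$\phi_R-\phi_G=\psi\int_0^1\phi_R^\tau\phi_G^{1-\tau}d\tau,$$

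and the last integral is a CF. Writing $P_R$ and $P_G$ for the two laws, we get

$$\|g*(P_R-P_G)\|_1\le\|\mathcal Ag\|_1\le2\Lambda\max_{0\le l\le4}\|g^{(l)}\|_1 . \tag{10}$$

*Step II: a smooth component.* On $(0,\infty)$, the density $h=d\rho/d\nu$ is nonincreasing from 1 to 0. Let $J$ be the largest integer with $h(2^{-J})\le1/2$.

If $J<0$, then $h>1/2$ on $(0,1]$. In that case $\Lambda\ge a_4\ge1/K$, and there is nothing to prove. Otherwise $h>1/2$ on $(0,2^{-J-1}]$, so

$$\Lambda\ge a_4\ge2^{-4J}/K . \tag{11}$$

Fix a smooth probability density $g$ supported in $[1,2]$, and let $g_j(x)=2^jg(2^jx)$. The Lévy measure $\nu-\rho$ of $X_{(0,c)}$ is at least $\nu/2$ on $[2^{-J},\infty)$. So, for some $\gamma>0$ depending only on α,

$$(\nu-\rho)(dx)\ge\sum_{j=0}^J\gamma\,2^{j\alpha}g_j(x)\,dx .$$

Thus $X_{(0,c)}$ contains independent compound Poisson summands with rates $\gamma2^{j\alpha}$ and jump densities $g_j$, for $0\le j\le J$. Condition on the first index $j$ whose summand has a jump. The law of $X_{(0,c)}$ takes the form

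$$\sum_{j=0}^J\pi_j\,g_j*\mu_j+\pi_\infty\mu_\infty,$$

where the μ's are probability measures. Here $\pi_0\le1$, $\pi_j\le e^{-\gamma2^{(j-1)\alpha}}$ for $j\ge1$, and $\pi_\infty\le e^{-\gamma2^{J\alpha}}\le K2^{-4J}$. By (10) and (11),

$$d_{TV}(X,Y)\le C\Lambda\sum_{j=0}^J\pi_j2^{4j}+\pi_\infty\le K\Lambda .\qquad∎$$

## Appendix F: Proof of Theorem 6

Put $a=\alpha/2$ and rescale so that $\sigma_W=c^{1/\alpha}$. Define the independent variables

$$U=\sum_{\Gamma_j\le c}(\Gamma_j/c)^{-1/a},\qquad T=\sum_{\Gamma_j>c}(\Gamma_j/c)^{-1/a}.$$

They satisfy

$$\tau:=\mathbb ET=\frac{ca}{1-a},\qquad\operatorname{Var}T=\frac{ca}{2-a}.$$

The variables $X$, $\hat X$ and $X_{(0,c)}$ are centred Gaussian mixtures with variances $U+T$, $U+\tau$ and $U$, respectively.

Let Φ and φ be the standard normal distribution function and density. Fix $x>0$, and let $f(v)=1-\Phi(x/\sqrt v)$, with $f(0)=0$. The three tail probabilities at $x$ are

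$$Q=\mathbb Ef(U+T),\qquad\hat Q=\mathbb Ef(U+\tau),\qquad Q_0=\mathbb Ef(U).$$

Write $\Delta_0=\Delta(X,X_{(0,c)})$. Then $Q-Q_0\le\Delta_0$, and letting $x\downarrow0$ shows that $\Delta_0\ge e^{-c}/2$.

Since $\hat Q>Q_0$, we have $Q-\hat Q<\Delta_0$. We will show that also $\hat Q-Q<\Delta_0$. This suffices, because the laws are symmetric and $\hat Q-Q$ is continuous in $x$ and vanishes at $0$ and at $\infty$.

*Case I: $\tau\ge3/2$.* Let $V=T/\tau$. Then $\mathbb EV=1$ and $\operatorname{Var}V=\frac{1-a}{(2-a)\tau}\le\frac13$. Fix the value of $U$, and put

$$g(t)=f(U+\tau t)-f(U),\qquad r(t)=g(1)+g'(1)(t-1)-g(t).$$

Let $\ell=\tau/(U+\tau)\in(0,1]$, $b=x^2/(2(U+\tau))$ and $\omega=1+\ell(t-1)$. Then

$$g'(t)=g'(1)\,\omega^{-3/2}e^{b(1-1/\omega)}. \tag{12}$$

For $t<1$ we have $t\le\omega<1$, so $g'(t)\le g'(1)t^{-2}$. Hence $S:=g(1)-g(t)\le g'(1)(1-t)/t$, and

$$r(t)=S-g'(1)(1-t)\le(1-t)S\le(1-t)g(1). \tag{13}$$

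For $t>1$, let $z=\omega^{-1/2}\le1$. Using $\log\omega\le(\omega-1)z$,

$$1-\frac{g'(t)}{g'(1)}\le\frac32\log\omega-b\Big(1-\frac1\omega\Big)\le(\omega-1)z^2\Big(\frac3{2z}-b\Big)\le\frac{\omega-1}{b+1/2}.$$

The last step holds because the arithmetic–geometric mean inequality gives $z^2(b+\frac12)(\frac3{2z}-b)\le(z+3)^2/16\le1$. Integrating,

$$r(t)\le\frac{\ell\,g'(1)}{b+1/2}\cdot\frac{(t-1)^2}2 .$$

To bound the first factor, integrate (12) over $[0,1]$ and substitute $\omega=1/(1+y)$. With $y_0=\ell/(1-\ell)\in(0,\infty]$,

$$g(1)=\frac{g'(1)}\ell\int_0^{y_0}\frac{e^{-by}}{\sqrt{1+y}}\,dy\ge\frac{g'(1)}\ell\cdot\frac{1-e^{-y_0/2}}{b+1/2}\ge\frac{\ell\,g'(1)}{b+1/2}.$$

Here we used $(1+y)^{-1/2}\ge e^{-y/2}$ and $1-e^{-y_0/2}\ge\ell/(2-\ell)\ge\ell^2$. So $r(t)\le g(1)(t-1)^2/2$ for $t>1$.

Combining this with (13), and using $\mathbb E(1-V)_+\le\frac12\sqrt{\operatorname{Var}V}$,

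$$g(1)-\mathbb Eg(V)=\mathbb Er(V)\le g(1)\Big(\frac1{2\sqrt3}+\frac16\Big)<\frac{g(1)}2 .$$

Averaging over $U$ gives $\hat Q-Q<\frac12(\hat Q-Q_0)$. Equivalently, $\hat Q-Q<Q-Q_0\le\Delta_0$.

*Case II: $\tau<3/2$.* Then $\lambda:=ca<3/2$. By concavity, $\Phi(z)-\frac12\ge0.34\min\{z,1\}$ for $z\ge0$. So the event $\{U=0\}$ contributes to $\hat Q-Q$ at most

$$e^{-c}f(\tau)\le e^{-c}\Big(\frac12-\min\{0.27x,\,0.34\}\Big). \tag{14}$$

On $\{U>0\}$ we use Taylor's formula. With $z=x/\sqrt v$,

$$-f''(v)=\frac{z(3-z^2)\varphi(z)}{4v^2}\le\min\{0.3\,x\,v^{-5/2},\ 0.19\,v^{-2}\}.$$

Hence this event contributes at most

$$\tfrac12\operatorname{Var}T\cdot\min\big\{0.3\,x\,\mathbb E[U^{-5/2};U>0],\ 0.19\,\mathbb E[U^{-2};U>0]\big\}.$$

On this event, $\Gamma_1\le c$ and $U\ge(\Gamma_1/c)^{-1/a}$. Using $1-t\le-\log t$, for $q\ge2$ we obtain

$$\mathbb E[U^{-q};U>0]\le ce^{-c}\int_0^1t^{q/a}e^{c(1-t)}dt\le ce^{-c}\int_0^1t^{q/a-c}dt=\frac{\lambda e^{-c}}{q+a-\lambda}.$$

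Now $(2-a)(\frac12+a)\ge1$ and $(2-a)(1+a)\ge2$. So $\operatorname{Var}T\cdot\mathbb E[U^{-q};U>0]$ is at most $\frac94e^{-c}$ for $q=2$, and at most $\frac98e^{-c}$ for $q=\frac52$.

The contribution of $\{U>0\}$ is therefore at most $e^{-c}\min\{0.17x,\,0.22\}$. Adding (14) gives $\hat Q-Q<e^{-c}/2\le\Delta_0$. ∎

## Appendix G: Proof of Theorem 7

In both cases,

$$\psi(s)=\int\Big(e^{isx}-\sum_{l<k}\frac{(isx)^l}{l!}\Big)\rho(dx),\qquad\int x^k\rho(dx)=k!\,\kappa .$$

By (1) and dominated convergence, $\psi(s)/\kappa\to(is)^k$ pointwise as $c\to\infty$, together with the first two derivatives. Moreover, $|\psi^{(l)}(s)|\le K|\kappa||s|^{k-l}$ for $l\le2$.

For $s\ne0$ and $l\le2$, we also have $|\phi_X^{(l)}(s)|\le K|s|^{-l}(1+s^2)^2e^{-\theta(s)}$. Since $\operatorname{Re}\psi\ge0$, it follows that, for large $c$,

$$|D^{(l)}(s)|\le K|\kappa|\,|s|^{k-l}(1+s^2)^4e^{-\theta(s)}\qquad(l\le2).$$

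In particular, $D$ is $C^1$ across 0. By dominated convergence, $D/\kappa\to(is)^k\phi_X(s)$ in the Sobolev space $H^2(\mathbb R)$. By Plancherel's theorem,

$$\frac{p-\hat p}{\kappa}\longrightarrow(-1)^kp^{(k)}\qquad\text{in }L^2\big((1+x^4)\,dx\big).$$

This implies convergence in $L^1$, and hence uniform convergence of the primitives. The first two statements follow.

If $|\beta|<1$, the stable density is positive and continuous, and both its tails are of order $|x|^{-1-\alpha}$ [16]. Then $1/p(x)\le K(1+x^4)$, so the convergence also holds in $L^2(dx/p)$. This is the third statement. ∎
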